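\documentclass[11pt, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarkintro}{Remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\renewcommand{\proofname}{{\bf Proof}}

\title{Cyclic shifts in Coxeter groups via binomial averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be an element of a Coxeter group that centralises each finite parabolic subgroup it normalises. Using the CAT(0) geometry of the Davis complex, Marquis proved that the cyclically reduced conjugates of $u$ are related by braid relations and cyclic shifts. We give a short elementary proof, which consists in applying a high power of the linear map $1+u$ to a line segment in the Tits cone. The same method gives his characterisation of straight elements, and his later theorem that cyclic shifts bring any element to minimal length in its conjugacy class.
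\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system, with length function $\ell$. The theorem of Matsumoto and Tits \cite{Mat64,Tit69} says that braid relations connect all the reduced expressions of an element of $W$. To connect conjugate elements, it is natural to allow cyclic shifts of words as well. We write $w\to w'$ if $w'$ can be reached from $w$ by finitely many steps of the form
$$ab\mapsto ba,\qquad\text{where } \ell(ab)=\ell(a)+\ell(b),$$
and we call $w$ {\bf cyclically reduced} if $w\to w'$ implies $\ell(w')=\ell(w)$.

H.~and K.~Eriksson \cite{EE09} showed that braid relations and cyclic shifts connect any two conjugate Coxeter elements. Marquis extended this to a much larger class. An element has property {\bf (Cent)} if it centralises each finite parabolic subgroup of $W$ that it normalises. Our purpose is to give a simpler proof of his theorem \cite[Theorem~A]{Mar14}.

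\begin{thmintro}[Marquis]\label{thm:A}
Let $u,u'\in W$ be conjugate and cyclically reduced, and suppose that $u$ has property {\rm (Cent)}. Then braid relations and cyclic shifts transform any reduced expression of $u$ into any reduced expression of $u'$.
\end{thmintro}

The proof is in Section~\ref{sec:main}. It does not need the assumption, made in \cite{Mar14}, that $u$ has infinite order. It also gives the version for elements that are not cyclically reduced \cite[Corollary~B]{Mar14}, see Theorem~\ref{thm:confluence}. The variant with the hypothesis (Cent$'$) is covered in Remark~\ref{rem:cent}.

\begin{remarkintro}
Our definition of ``cyclically reduced'' is the one in \cite{Mar21}, and it is the one that the arguments of \cite{Mar14} use. The introduction of \cite{Mar14} only asks that the cyclic shifts of the reduced expressions of $w$ be reduced. Chao and Macauley \cite{CM19} pointed out that this has to be strengthened as above, and Theorem~\ref{thm:A} is indeed false otherwise. Take $W=\langle r,s,t\rangle\cong\mathrm{PGL}_2(\ZZ)$, with $m_{rs}=\infty$, $m_{st}=3$ and $m_{rt}=2$. The element $tsrs$ has a single reduced expression, all of whose cyclic shifts are reduced. Since $stsr=tsrt$, it is conjugate to the shorter element $sr$. The latter is unipotent, so no nontrivial power of it commutes with an involution, and it has property (Cent).
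\end{remarkintro}

The proof in \cite{Mar14} takes place in the Davis complex. It relies on Moussong's CAT(0) metric, on Bridson's theorem that $u$ has an axis, and on the behaviour of geodesics with respect to walls and minimal galleries. A compactness argument leads to an axis of $u$, and a second argument leads from one axis to another. The more general results of \cite{Mar21,Mar20} rest on the same tools.

We use only the textbook facts about roots and chambers listed in Section~\ref{sec:prelim}. The conjugates of $u$ correspond to chambers of the Tits cone, and replacing a point $z$ by $z+uz$ performs a cyclic shift. Join the chambers of $u$ and $u'$ by a segment and apply $(1+u)^n$. For each root $\alpha$, this replaces the sequence $(\alpha(u^kz))_{k\in\ZZ}$ by its binomial averages. For large $n$ the averaged sequence changes sign at most once, unless the reflection $r_\alpha$ lies in a finite parabolic subgroup normalised by $u$. Every wall met by the new segment then accounts for a cyclic shift, or else its reflection commutes with $u$.

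Several ingredients come from earlier work. Lemmas~\ref{lem:step} and~\ref{lem:segment} are linear counterparts of \cite[Lemma~3.3]{Mar14} and of the wall-crossing step in \cite[Theorem~3.6]{Mar14}. For finite and affine groups, He and Nie \cite{HN12,HN14} produce cyclic shifts from a gradient flow, and the iteration of $1+u$ may be seen as a discrete analogue that needs no invariant metric. The division of roots into three types in Proposition~\ref{prop:key} is Krammer's division into periodic, even and odd roots \cite{Kra09}. That binomial averaging diminishes sign changes is a classical theme of total positivity \cite{Kar68}. No result of these works is used. What we add is Proposition~\ref{prop:key}, applied to a whole segment at once, which removes the need for axes.

The method has two further applications, which are not needed for Theorem~\ref{thm:A}. An element $w$ is {\bf straight} if $\ell(w^k)=k\,\ell(w)$ for all $k\geq 1$. Following \cite{Mar14}, it is {\bf torsion-free} if it cannot be written as $w=ab$ with $\ell(w)=\ell(a)+\ell(b)$, where $a\neq 1$ lies in a finite standard parabolic subgroup that is normalised by $b$. The next result is \cite[Theorem~D]{Mar14}. It generalises Speyer's theorem on powers of Coxeter elements \cite{Spe09}.

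\begin{thmintro}[Marquis]\label{thm:B}
A cyclically reduced element $u\in W$ is straight if and only if every $w$ with $u\to w$ is torsion-free.
\end{thmintro}

The last result is due to Geck and Pfeiffer \cite{GP93} for finite groups, to He and Nie \cite{HN14} for affine groups, and to Marquis \cite[Theorem~A(1)]{Mar21} in general. The proof in \cite{Mar21} uses the finite case as an input, whereas ours does not.

\begin{thmintro}[Marquis]\label{thm:C}
For every $u\in W$ there is an element $w$ of minimal length in the conjugacy class of $u$ such that $u\to w$.
\end{thmintro}

Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

Each of our statements can be checked in a standard parabolic subgroup $W_I=\langle I\rangle$ of finite rank containing the elements involved. We therefore assume that $S$ is finite.

\subsection{Roots and chambers}
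Let $V$ be the geometric representation of $W$, with basis $(\alpha_s)_{s\in S}$, invariant form $B$ and root system $\Phi=\Phi^+\sqcup-\Phi^+$. We view roots as linear forms on the dual space $V^*$, so that $\alpha(wz)=(w\inv\alpha)(z)$. The reflection $r_\alpha$ fixes the wall $\ker\alpha$ pointwise. The {\bf chambers} are the closed cones $xC$ with $x\in W$, where
$$C=\{z\in V^*\mid \alpha_s(z)\geq 0\text{ for all } s\in S\}.$$
The set $N(w)=\{\alpha\in\Phi^+\mid w\inv\alpha\notin\Phi^+\}$ has $\ell(w)$ elements. We use four standard facts.
\begin{itemize}
\item[(F1)] If $N(y)\subseteq N(w)$, then $\ell(w)=\ell(y)+\ell(y\inv w)$ \cite[Proposition~3.1.3]{BB05}.
\item[(F2)] If $z\in V^*$ and $N=\{\alpha\in\Phi^+\mid\alpha(z)<0\}$ is finite, then $z\in yC$ for some $y$ with $N(y)=N$. (Induct on $|N|$, replacing $z$ by $sz$ when $\alpha_s\in N$.)
\item[(F3)] If $z\in xC$ and $I=\{s\in S\mid (x\alpha_s)(z)=0\}$, then $\Stab(z)=xW_Ix\inv$, and the chambers containing $z$ are the $yC$ with $y\in xW_I$ \cite[\S5.13]{Hum90}.
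\item[(F4)] An intersection of parabolic subgroups is parabolic \cite{Qi07}.
\end{itemize}

\subsection{A convex part of the Tits cone}
Set
$$\Omega=\{z\in V^*\mid \alpha(z)\geq 1\text{ for all but finitely many }\alpha\in\Phi^+\}.$$
This set is convex, $W$-stable and closed under addition. It contains the point $\rho\in C$ with $\alpha_s(\rho)=1$ for all $s$, because a positive root $\alpha=\sum c_s\alpha_s$ satisfies $1=B(\alpha,\alpha)\leq(\sum c_s)^2$. By (F2), it is covered by chambers.

A segment $[p,q]\subseteq\Omega$ meets only finitely many chambers. Indeed, if $yC$ meets it, then $N(y)$ lies in the finite set of positive roots that are $\leq 0$ at $p$ or at $q$. In particular, the stabiliser of a point of $\Omega$ is a finite parabolic subgroup.

\subsection{Binomial averages}
For a real sequence $a=(a_k)_{k\in\ZZ}$, put $(Ta)_k=a_k+a_{k+1}$.

\begin{lemma}\label{lem:average}
Suppose that $a$ is periodic with positive mean, or that $a_k\geq 1$ for all but finitely many $k$. Then for all large $n$, every term of $T^na$ is positive.
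\end{lemma}
\begin{proof}
The number $2^{-n}(T^na)_j=2^{-n}\sum_i\binom ni a_{j+i}$ is an average for the binomial distribution. In the first case it tends to the mean of $a$, uniformly in $j$, since this distribution equidistributes modulo the period. In the second case it is at least
$$1-2^{-n}\binom{n}{\lfloor n/2\rfloor}\sum_k\max(0,1-a_k),$$
which tends to $1$.
\end{proof}

\section{The cyclic Matsumoto theorem}\label{sec:main}

Fix $u\in W$, and write $u_x=x\inv ux$ for $x\in W$. We also use the letter $T$ for the linear map $1+u$ of $V^*$. It preserves $\Omega$.

\begin{lemma}\label{lem:step}
If $z\in\Omega\cap xC$, then $Tz\in yC$ for some $y$ with $u_x\to u_y$.
\end{lemma}
\begin{proof}
Replacing $u$ by $u_x$ and $z$ by $x\inv z$, we may assume that $x=1$. Let $y$ be given by (F2) for the point $Tz$. If $\alpha\in N(y)$, then $\alpha(z)+\alpha(uz)<0\leq\alpha(z)$. Thus $(u\inv\alpha)(z)<0$, and $\alpha\in N(u)$. By (F1), the lengths add in the product $u=y\cdot y\inv u$, so $u\to y\inv uy$.
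\end{proof}

Call a real sequence $(c_k)_{k\in\ZZ}$ {\bf rising} if $c_k\geq 0$ always implies $c_{k+1}>0$. A root $\alpha$ is {\bf monotone at} $z$ if the sequence $(\alpha(u^kz))_{k\in\ZZ}$ or its negative is rising. If in addition $\alpha(z)=0$, then $\alpha(uz)$ and $\alpha(u\inv z)$ are nonzero and have opposite signs.

\begin{lemma}\label{lem:segment}
Let $J\subseteq\Omega$ be a compact segment. Suppose that whenever a root $\alpha$ vanishes at a point $z\in J$, either $\alpha$ is monotone at $z$ or $r_\alpha$ commutes with $u$. Then $u_x\to u_y$ for any two chambers $xC$ and $yC$ that meet $J$.
\end{lemma}
\begin{proof}
As $J$ is connected and covered by finitely many closed chambers, we may assume that $xC$ and $yC$ share a point $z\in J$. By (F3), we may further assume that $y=xs$, where $s\in S$ and $\alpha=x\alpha_s$ vanishes at $z$.

If $r_\alpha=xsx\inv$ commutes with $u$, then $u_y=u_x$. Otherwise, for some $\epsilon=\pm1$,
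$$0>\alpha(u^\epsilon z)=(u_x^{-\epsilon}\alpha_s)(x\inv z).$$
Since $x\inv z\in C$, this gives $\alpha_s\in N(u_x^{\epsilon})$. So a reduced expression of $u_x$ begins or ends with $s$, and $u_x\to su_xs=u_y$.
\end{proof}

A root $\alpha$ is {\bf periodic} if its orbit under $\langle u\rangle$ is finite. We then write $\bar\alpha\in V$ for the average of this orbit.

\begin{prop}\label{prop:key}
Let $p,q\in\Omega$. For all large $n$, every root $\alpha$ is monotone at every point of $T^n[p,q]$, except possibly when $\alpha$ is periodic and $\bar\alpha$ has a zero on $[p,q]$.
\end{prop}
\begin{proof}
For a root $\alpha$ and $z\in[p,q]$, put $a_k=\alpha(u^kz)$ and $c=T^na$, so that $c_k=\alpha(u^kT^nz)$. These numbers depend linearly on $z$.

Let $F$ be the finite set of roots $\beta$ such that neither $\beta$ nor $-\beta$ is $\geq 1$ at all four points $p,q,up,uq$. If $u^{-k}\alpha\notin F$, then
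\begin{equation}\label{eq:sign}
a_k,a_{k+1}\geq 1\text{ on }[p,q]\qquad\text{or}\qquad a_k,a_{k+1}\leq -1\text{ on }[p,q].
\end{equation}
So if the orbit of $\alpha$ avoids $F$, then $c$ is positive or negative, for every $n$. The claim depends only on the orbit of $\alpha$, and finitely many orbits meet $F$. It is therefore enough to treat one root $\alpha$, with $n$ large in terms of $\alpha$.

If $\alpha$ is not periodic, then \eqref{eq:sign} holds for all large $|k|$. Up to replacing $\alpha$ by $-\alpha$, we are thus in one of the following cases, the same for all $z\in[p,q]$:
\begin{enumerate}
\item $a$ is periodic with mean $\bar\alpha(z)>0$;
\item $a_k\geq 1$ for all large $|k|$;
\item $a_k\geq 1$ for $k\gg0$ and $a_k\leq-1$ for $k\ll0$.
\end{enumerate}
In cases (1) and (2), Lemma~\ref{lem:average} shows that for large $n$ the sequence $c$ is positive at $z=p$ and at $z=q$, hence on all of $[p,q]$.

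In case (3), apply Lemma~\ref{lem:average} to two other sequences. The first is $a$ with the signs of the terms of negative index reversed. It gives, for large $n$,
\begin{equation}\label{eq:ends}
c_j>0\quad\text{for } j\geq 0,\qquad c_j<0\quad\text{for } j<-n.
\end{equation}
The second is $(ka_k)_{k\in\ZZ}$. Since $i\binom{n+1}{i}=(n+1)\binom{n}{i-1}$, it gives, for large $n$ and all $j$,
\begin{equation}\label{eq:middle}
0<\sum_i\binom{n+1}{i}(j+i)\,a_{j+i}=j\,c_j+(j+n+1)\,c_{j+1}.
\end{equation}
Again we obtain these inequalities at $p$ and $q$, and then on $[p,q]$ by linearity. Now suppose that $c_j\geq 0$, so that $j\geq -n$. Then $c_{j+1}>0$, by \eqref{eq:ends} if $j\geq 0$ and by \eqref{eq:middle} if $j<0$. Hence $c$ is rising.
\end{proof}

\begin{theorem}\label{thm:confluence}
If $u$ has property {\rm (Cent)} and $v\in W$, then there is some $w\in W$ with $u\to w$ and $u_v\to w$.
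\end{theorem}
\begin{proof}
Choose $p\in\Omega\cap C$ and $q\in\Omega\cap vC$, for instance $\rho$ and $v\rho$. Let $\alpha$ be a periodic root, with an orbit of size $d$, such that $\bar\alpha(z)=0$ for some $z\in[p,q]$. The point $z'=z+uz+\dots+u^{d-1}z$ lies in $\Omega$, and $\alpha(u^kz')=d\,\bar\alpha(z)=0$ for all $k$. So $r_\alpha$ belongs to $\bigcap_{k\in\ZZ}\Stab(u^kz')$, a finite parabolic subgroup normalised by $u$. By (Cent), $r_\alpha$ commutes with $u$.

Proposition~\ref{prop:key} now shows that Lemma~\ref{lem:segment} applies to $J=T^n[p,q]$ for large $n$. By Lemma~\ref{lem:step}, there are chambers $xC\ni T^np$ and $yC\ni T^nq$ with $u\to u_x$ and $u_v\to u_y$. By Lemma~\ref{lem:segment}, $u_x\to u_y$. Take $w=u_y$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:A}}]
By Theorem~\ref{thm:confluence}, $u\to w$ and $u'\to w$ for some $w$. As $u$ and $u'$ are cyclically reduced, each step in these two sequences is a cyclic shift from a reduced word to a reduced word, and so can be reversed. By the theorem of Matsumoto and Tits, braid relations link the end of each step to the start of the next.
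\end{proof}

\section{Straight elements and elements of minimal length}\label{sec:further}

We keep the notation of Section~\ref{sec:main}. The periodic roots span a finite-dimensional space, so some power $u^d$ with $d\geq 1$ fixes all of them. Put $M=1+u+\dots+u^{d-1}$. For a periodic root $\alpha$ we have
\begin{equation}\label{eq:M}
\bar\alpha(Mz)=d\,\bar\alpha(z)\qquad\text{and}\qquad\alpha(T^nMz)=2^nd\,\bar\alpha(z).
\end{equation}

Call $p\in\Omega$ {\bf generic} if no nonzero combination of roots with real algebraic coefficients vanishes at $p$. This excludes countably many hyperplanes. Since $x(\rho+C)\subseteq\Omega\cap xC$, every chamber contains generic points. If $p$ is generic, then
\begin{equation}\label{eq:generic}
\alpha(T^np)=0\quad\Longrightarrow\quad u\alpha=-\alpha.
\end{equation}
Indeed, genericity gives $(1+u\inv)^n\alpha=0$. So the whole orbit of $\alpha$ vanishes at $T^np\in\Omega$, and is therefore finite. Thus $u$ acts semisimply on its span, and $(1+u\inv)\alpha=0$.

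\begin{lemma}\label{lem:reach}
Let $p\in C$ be generic and let $z\in\Omega$. Suppose that $r_\alpha$ commutes with $u$ for each periodic root $\alpha$ such that $\bar\alpha$ has a zero on $[p,z]$ but $\bar\alpha(z)\neq0$. Then for all large $n$ there is a chamber $xC\ni T^nMz$ with $u\to u_x$.
\end{lemma}
\begin{proof}
Put $q=Mz$ and take $n$ as in Proposition~\ref{prop:key}. Let $\alpha$ be a root that vanishes at a point of $T^n[p,q]$ other than $T^nq$, and is not monotone there. Then $\alpha$ is periodic, and by \eqref{eq:M} the form $\bar\alpha$ has a zero on $[p,z]$. If $\bar\alpha(z)\neq0$, then $r_\alpha$ commutes with $u$ by assumption. If $\bar\alpha(z)=0$, then $\alpha$ also vanishes at $T^nq$, hence at $T^np$, and $r_\alpha$ commutes with $u$ by \eqref{eq:generic}.

If $T^np=T^nq$, then Lemma~\ref{lem:step} concludes the proof. Otherwise, choose a point $z'\neq T^nq$ of $T^n[p,q]$ so close to $T^nq$ that every chamber containing $z'$ contains $T^nq$. Apply Lemma~\ref{lem:step}, and then Lemma~\ref{lem:segment} to $[T^np,z']$.
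\end{proof}

\begin{remark}\label{rem:cent}
As observed in \cite[Remark~2]{Mar14}, property (Cent) may be replaced in Theorem~\ref{thm:A} by the following property (Cent$'$): if $u\to w$ and $w$ normalises a parabolic subgroup contained in a finite $W_I$, then $w$ centralises it. To see this, take $p$ generic in the proof of Theorem~\ref{thm:confluence}. Suppose that $\bar\alpha(z)=0$ for some $z\in[p,q]$ and some periodic root $\alpha$ such that $r_\alpha$ does not commute with $u$. The orbit of such a root meets $F$, so we may choose the pair $(\alpha,z)$ with $z$ nearest to $p$. Then Lemma~\ref{lem:reach} applies. The parabolic subgroup $P=\bigcap_k\Stab(u^kT^nMz)$ contains $r_\alpha$, and $x\inv Px$ lies in a finite $W_I$ and is normalised by $u_x$. This contradicts (Cent$'$). The rest of the proof is unchanged.
\end{remark}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:B}}]
The number $|w|=\lim_k\ell(w^k)/k=\inf_k\ell(w^k)/k$ is invariant under conjugation, and $w$ is straight if and only if $|w|=\ell(w)$.

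The direct implication goes as in \cite[\S4]{Mar14}. Let $u$ be straight and let $u\to w$. Then $\ell(w)\leq\ell(u)=|w|$. If $w=ab$ as in the definition of torsion-freeness, with $a\in W_I$, then $w^k\in W_Ib^k$ for all $k$. Hence $|w|=|b|\leq\ell(b)<\ell(w)$, a contradiction.

For the converse, let $p\in C$ be generic, let $n$ be large, and put $z=T^nMp$. Lemma~\ref{lem:reach}, applied to the segment $[p,p]$, gives a chamber $xC\ni z$ such that $u\to w:=u_x$. Let $\Psi$ be the set of roots vanishing at $z$. By genericity, these are the roots with $\alpha\circ T^nM=0$, so $\Psi$ is stable under $u$. As $\Psi$ is finite, \eqref{eq:M} shows that it consists exactly of the periodic roots with $\bar\alpha(Mp)=0$.

Write $\Stab(z)=xW_Ix\inv$ as in (F3). Then $x\inv\Psi$ is the set $\Phi_I$ of roots in the span of $\{\alpha_s\mid s\in I\}$. So $w$ stabilises $\Phi_I$ and normalises the finite group $W_I$. If $\alpha_s\in N(w)$ for some $s\in I$, then the factorisation $w=s\cdot sw$ contradicts the torsion-freeness of $w$. Hence $w$ stabilises $\Phi_I\cap\Phi^+$, and each root of $\Psi$ has the same sign on all the chambers $u^kxC$.

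A root outside $\Psi$ vanishes at no point $u^kz$, and it is monotone at $z$ by Proposition~\ref{prop:key}. So its sign on $u^kxC$ changes at most once as $k$ runs through $\ZZ$. Counting the walls that separate $xC$ from $u^kxC$, we get $\ell(w^k)=k\,\ell(w)$. Therefore $|u|=|w|=\ell(w)=\ell(u)$.
\end{proof}

The treatment of periodic roots in the next proof is modelled on the length formula of He and Nie \cite[\S2]{HN12}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:C}}]
Choose $v$ such that $u_v$ has minimal length, generic points $p\in C$ and $q\in vC$, and a large multiple $n$ of $2d$. Lemma~\ref{lem:step} gives chambers $xC\ni T^np$ and $yC\ni T^nq$ with $u\to u_x$ and $u_v\to u_y$. It suffices to show that $\ell(u_x)=\ell(u_y)$.

Now $\ell(u_x)$ is the number of roots that are positive on the interior of $xC$ and negative on that of $uxC$. We check that the orbit of each root $\alpha$ contributes equally to $\ell(u_x)$ and to $\ell(u_y)$. The orbits avoiding the set $F$ from the proof of Proposition~\ref{prop:key} contribute $0$, which leaves finitely many. If $u\alpha=-\alpha$, the orbit contributes $1$. Otherwise the numbers $c_k=\alpha(u^kT^np)$ are nonzero by \eqref{eq:generic}, and the contribution to $\ell(u_x)$ is the number of roots $u^{-k}\alpha$ with $c_k>0>c_{k+1}$.

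If $\alpha$ is not periodic, then it is monotone at $T^np$, so this number is determined by the signs of $c_k$ for large $|k|$. By \eqref{eq:sign}, these signs are the same for $q$ as for $p$.

If the orbit of $\alpha$ has finite size $m$, put $f_\zeta=\frac1m\sum_{j=0}^{m-1}\zeta^{-j}u^{-j}\alpha$ for each complex number $\zeta$ with $\zeta^m=1$. Then
$$c_k=\sum_{\zeta^m=1}(1+\zeta)^n\zeta^kf_\zeta(p).$$
Take $\zeta=e^{i\theta}$ with $f_\zeta\neq0$ and $\theta\geq0$ least. Since $u\alpha\neq-\alpha$, we have $\theta<\pi$. The terms for $\zeta$ and $\bar\zeta$ dominate the sum, and $(1+\zeta)^n>0$ because $2m$ divides $n$. Moreover $\mathrm{Re}(\zeta^kf_\zeta(p))\neq0$ by genericity, as $f_\zeta$ and its conjugate $f_{\bar\zeta}$ are linearly independent unless $\zeta=1$. So for large $n$, the sign of $c_k$ is that of $\cos(k\theta+\varphi)$, where $\varphi$ is the argument of $f_\zeta(p)$. This sign passes from positive to negative exactly $m\theta/2\pi$ times in $m$ steps, and the same holds for $q$.
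\end{proof}

\end{document}
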